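\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{\overline{ac}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\n}{\mathfrak n}
\newcommand{\Bn}{\mathscr B_{\mathfrak n}}
\newcommand{\Ln}{\Lambda_{\mathfrak n}}
\newcommand{\mA}{\mathcal A}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Sing}{\mathrm{SS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ce}[1]{\mathcal C(#1)^{\exp}}
\newcommand{\tdf}{{}^{t}df}

\title{A short proof of the pull-back theorem for motivic wave front sets}
\author{Claude}
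\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"ormander showed that a distribution can be pulled back along any map whose conormal directions avoid its wave front set. Heifetz proved the $p$-adic analogue, and Raibaut the motivic one, for definable distributions over $k(\!(t)\!)$ with $k$ of characteristic zero.

In this article we give a short proof of Raibaut's theorem. We replace the distribution by its averages over small balls. These are functions, so they can be composed with the map, and the resulting family is eventually constant on each test function. A single estimate gives both this fact and the bound on the wave front set, which we obtain in a slightly sharper form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wave front sets go back to Sato \cite{Sato} and H\"ormander \cite{Hor71}. They refine the singular support of a distribution $u$ by recording the directions in which its localized Fourier transform fails to decay. One of their first uses is a criterion for composing $u$ with a smooth map $f$: if $\tdf(x)\xi\neq0$ for all $(f(x),\xi)$ in $\WF(u)$, then $f^*u$ is defined and $\WF(f^*u)\subset f^*\WF(u)$ \cite[Theorem 8.2.4]{Hor83}. Heifetz \cite{Hei} carried the theory over to $p$-adic fields, where decay becomes vanishing and cones are taken with respect to a multiplicative subgroup $\Lambda$. Cluckers, Halupczok, Loeser and Raibaut \cite[Theorem 2.9.3]{CHLR} extended his pull-back theorem and characterized $f^*$ by continuity.

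In \cite{Rai}, Raibaut developed distributions and wave front sets over $k(\!(t)\!)$, using the motivic integration of Cluckers and Loeser \cite{CL08,CL10}. The theory culminates in a pull-back theorem \cite[Theorem 6.21]{Rai}. Two things are missing in this setting: balls are not compact, and the rings of motives carry no topology in which to take limits. In \cite{Rai}, $f^*u$ is first defined on small balls by Heifetz's Fourier integral, whose existence is proved by splitting the frequencies into two cones. An extension theorem then produces a distribution. Its wave front set is bounded by a second analysis, over several ranges of frequencies.

In this article we use the averages $u_s(y)$ of $u$ over the balls of center $y$ and valuative radius $s$. Up to a normalizing power of $\LL$, we set
\[
\langle f^*u,\varphi\rangle=\int\varphi(x)\,u_s(f(x))\,dx\qquad\text{for $s$ large.}
\]
No topology is needed, because the right-hand side is eventually constant in $s$. The formula applies to all test functions at once, it does not involve the microlocal data of $u$, and it gives $u\circ f$ when $u$ is a function. Moreover, the rank from which it is constant remains bounded when $\varphi$ is multiplied by characters whose frequencies stay away from the pull-back of the singular cone of $u$. In those directions $f^*u$ has the same localized Fourier transform as one fixed locally constant function, and this is the bound on the wave front set.

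Approximation by convolution is the classical way to characterize $f^*$ \cite[\S8.2]{Hor83}, \cite[\S2]{CHLR}, and $u_s$ is the wavelet transform considered in \cite{CHLR}. What we add is the use of its stationarity, uniformly in the frequency, as the whole proof.

In section \ref{sec:int} we state the results we rely on, namely quantifier elimination and the basic rules of motivic integration. We take the definitions of \cite{Rai} but use none of its results. In section \ref{sec:bd} we prove definable compactness by subdividing balls (Proposition \ref{compact}), and deduce a criterion which settles all questions of integrability (Proposition \ref{integrable}). Section \ref{sec:osc} contains one identity on oscillatory integrals, and section \ref{sec:dist} introduces the averages $u_s$. In section \ref{sec:wf} we prove the pull-back theorem (Theorem \ref{main}). On the way we recover the theorem of \cite{Rai} on the projection of the wave front set (Theorem \ref{projection}).

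\section{Motivic integration and constructible functions}\label{sec:int}

\subsection{Definable sets}
Let $k$ be a field of characteristic zero. Definable sets and maps are those of \cite{CL08}. They are given by formulas of the Denef--Pas language with constants from $k(\!(t)\!)$ and $k$, interpreted in $(K(\!(t)\!),K,\Z)$ for all fields $K\supset k$. Topological conditions are meant for each $K$. We use Pas's theorem \cite{Pas} in the following form.

\begin{itemize}
\item[(QE)] Every formula is equivalent to a finite disjunction of conjunctions of a residue field formula and a Presburger formula. The valued field variables enter the former only through terms $\ac Q_l$, and the latter only through terms $\ord Q_l$, for finitely many polynomials $Q_l$.
\end{itemize}
In particular, a map from a subset of $K^m$ to $\Z$ which is definable with parameters has finite image, since its graph is a finite union of rectangles.

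We write $V=h[m,0,0]$ for the affine $m$-space over the valued field, and we put $\ord x=\min_i\ord x_i$ and $(x\mid\xi)=\sum x_i\xi_i$. We also put
\[
B(x,a)=\{x'\in V\mid \ord(x'-x)\geq a\},\qquad B_a=B(0,a),\qquad
T_a=\{\tau\in h[1,0,0]\mid \ord\tau=a,\ \ac\tau=1\}.
\]
Radii are allowed to be definable functions of parameters, and parameters are often omitted from the notation.

\subsection{Constructible exponential functions and their integrals}
Let $\Ce{W}$ be the ring of constructible exponential functions on a definable set $W$ \cite[\S3]{CL10}. It is generated by the Grothendieck ring $K_0(\mathrm{RDef}_W^{\exp})$, by constants, and by the functions $\beta$ and $\LL^{\beta}$ for definable $\beta:W\to\Z$. The Grothendieck ring contains the characteristic functions $1_Z$ of definable subsets and the values $E(\omega)$ of the motivic additive character, which is trivial on $\{\ord\omega\geq1\}$. We say that $\varphi$ \emph{vanishes on} $Z$ if $\varphi1_Z=0$, and that it is \emph{carried by} $Z$ if $\varphi1_Z=\varphi$. Substitution of definable maps for variables means pull-back, which is a ring morphism.

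For a definable map $g:W\to W'$, we denote by $g_!\varphi\in\Ce{W'}$ the relative integral of $\varphi$ in the fibers of $g$. When it is defined, $\varphi$ is called \emph{$g$-integrable}, or \emph{integrable over $W'$}. For the projection $W\times V\to W$ we write $\int\varphi\,dx$. We use the following rules, from \cite[\S\S10, 12--14]{CL08} and \cite{CL10}.

\begin{itemize}
\item[(I1)] Up to functions of smaller relative dimension, which are negligible, the $g$-integrable functions are the finite sums $\sum q_i\varphi_i$ with $q_i\in K_0(\mathrm{RDef}_W^{\exp})$ and $\varphi_i$ positive and $g$-integrable. They form a $\Ce{W'}$-module, on which $g_!$ is linear.
\item[(I2)] If $\varphi\in\Ce{W\times V}$ is integrable over $W'$, then each of $\int\varphi\,dx$ and $(g\times\Id_V)_!\varphi$, when defined, is integrable over $W'$ with the same integral as $\varphi$ (Fubini). A \emph{positive} $\varphi$ is integrable over $W'$ as soon as one of the two iterated integrals exists (Tonelli).
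\item[(I3)] Integrability and integrals are preserved by translations of the integration variables and by integer linear substitutions of determinant $1$. After a definable substitution in the parameters, an integrable function remains integrable, and its integral undergoes the same substitution \cite{CR}.
\item[(I4)] Let $D\subset W\times V$ be definable. A positive function is integrable in $x$ on $D$ if $-\ord x$, and the absolute values of the $\Z$-valued functions from which it is built, are bounded above on $D$ by a definable function on $W$ (domination, \cite[\S12.2]{CL08}).
\item[(I5)] The ball $T_a$ has volume $\LL^{-a-1}$, and $\int_{B_a}E(x\mid\xi)\,dx=\LL^{-ma}1_{B_{1-a}}(\xi)$ \cite[Proposition 7.3.1]{CL10}.
\end{itemize}

\subsection{Schwartz-Bruhat functions}
Let $a\geq b$ be definable functions from $W$ to $\Z$. A function $\varphi\in\Ce{W\times V}$ is \emph{$B_a$-invariant} if $\varphi(x+z)-\varphi(x)$ vanishes on $\{z\in B_a\}$. It has \emph{level} $(b,a)$ if, in addition, it is carried by $B_b$.

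The module $S_W(W\times V)$ of \emph{Schwartz-Bruhat functions} consists of the functions which are integrable in $x$ and have a level. In \cite{CL10,Rai}, invariance is expressed by the identity $\varphi*1_{B_a}=\LL^{-ma}\varphi$. This is the same condition, because $\varphi*1_{B_a}$ is always $B_a$-invariant, and equals $\LL^{-ma}\varphi$ if $\varphi$ is $B_a$-invariant.

\section{Bounded $\Z$-valued definable functions}\label{sec:bd}

For continuous functions, the next statement is \cite[Proposition 3.3]{Rai}; see \cite{Now,Aco} for related results over other valued fields. We prove it by the Bolzano--Weierstrass argument.

\begin{prop}\label{compact}
Let $Z\subset W\times V$ be a definable set whose fibers $Z_w$ are closed and bounded. Let $\beta:Z\to\Z$ be definable, and locally bounded above on each fiber. Then $\beta\leq M$ for some definable $M:W\to\Z$.
\end{prop}

\begin{proof}
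It suffices to bound $\beta$ on $Z_w$ for each $K$ and each $w\in W(K)$, since $M(w)=\max(\{0\}\cup\beta(Z_w))$ is then definable. Suppose that $\beta$ is unbounded above on $Z_w\cap B(x_0,c)$. The balls of radius $c+1$ in $B(x_0,c)$ are the fibers of the reduction of $t^{-c}(x-x_0)$, a definable map to $K^m$. If $\beta$ were bounded above on each of them, its maxima would form a definable map from a subset of $K^m$ to $\Z$ with infinite image, contradicting (QE). So $\beta$ is unbounded above on one of them.

Repeating this, we get nested balls which shrink to a point of the complete space $K(\!(t)\!)^m$. This point lies in the closed set $Z_w$, and $\beta$ is not locally bounded above there, a contradiction.
\end{proof}

\begin{cor}\label{image}
The image of a closed and bounded definable subset of $V$ under a continuous definable map $g$ to $h[m',0,0]$ is closed and bounded.
\end{cor}

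\begin{proof}
Apply the proposition to $\max(0,-\ord g)$, and to $\ord(g-y)$ for $y$ outside the image.
\end{proof}

Tonelli's theorem fails for oscillating functions, as $1_{B_0}(x)E(xy)$ shows. The following criterion replaces it.

\begin{prop}\label{integrable}
Let $g:W\to W'$ be definable, and let $\varphi\in\Ce{W\times V}$ have level $(b,a)$, where $a$ and $b$ are functions on $W'$. If $\varphi$ is $(g\times\Id_V)$-integrable, then it is integrable over $W'$. In particular, taking $g=\Id_W$, every function which has a level is a Schwartz-Bruhat function.
\end{prop}

\begin{proof}
Write $\varphi=\sum q_i\varphi_i$ as in (I1), for the map $g\times\Id_V$. The positive functions $(g\times\Id_V)_!\varphi_i$ are built from finitely many definable functions $\beta:W'\times V\to\Z$. Apply (QE) to their graphs. After a finite partition of $W'$, each $Q_l$, viewed as a polynomial in $x$, is zero either for all $w'$ or for none. Let $Q$ be the product of those of the second kind. Then each $\beta$ is locally constant in $x$ outside $\{Q=0\}$.

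Let $H=\{0,\dots,\deg Q\}^m$. As $Q$ cannot vanish on a whole grid $x+\tau H$ with $\tau\neq0$, the function $\min_{z\in H}\ord Q(x+\tau z)$ is finite and locally constant on $B_b\times T_a$. By Proposition \ref{compact} it is bounded above by a definable $j:W'\to\Z$. Put $D=\{x\in B_b\mid\ord Q(x)\leq j\}$, so that the finitely many sets $\{x+\tau z\in D\}$, for $z\in H$, cover $B_b\times T_a$.

Proposition \ref{compact} also bounds each $|\beta|$ on $D$. By (I4) and Tonelli applied to the $\varphi_i$, the function $\varphi(x)1_D(x)1_{T_a}(\tau)$ is integrable over $W'$. Substituting $x+\tau z$ for $x$ does not change $\varphi(x)1_{T_a}(\tau)$. Hence this last function is integrable on each set of the cover, and so is integrable over $W'$. Integrating out $\tau$ shows that $\LL^{-a-1}\varphi$ is integrable over $W'$.
\end{proof}

\section{Oscillatory integrals}\label{sec:osc}

Averaging over small translations is the usual proof of the non-archimedean non-stationary phase principle (\cite[Proposition 1.1]{Hei}, \cite[Proposition 4.2]{Rai}). We keep its outcome as an identity, which needs no assumption on the size of the gradient.

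\begin{prop}\label{phase}
Let $\psi\in S_W(W\times V)$ be $B_c$-invariant and carried by a definable set $D$. Let $\omega:W\times V\to h[1,0,0]$ and $G:W\times V\to V$ be definable maps such that
\[
\ord\bigl(\omega(x+z)-\omega(x)-(z\mid G(x))\bigr)\geq1\qquad\text{for }x\in D,\ z\in B_c.
\]
Then
\[
\int\psi\,E(\omega)\,dx=\int_{\ord G(x)>-c}\psi\,E(\omega)\,dx.
\]
In particular, $\int\psi(x)E(x\mid\eta)\,dx$ vanishes on $\{\ord\eta\leq-c\}$.
\end{prop}

\begin{proof}
For $z\in B_c$, translation by $z$ gives $\int\psi E(\omega)\,dx=\int\psi E(\omega)E(z\mid G(x))\,dx$. Integrate over $z\in B_c$ and apply Fubini and (I5). This is allowed because $\psi(x)1_{B_c}(z)$ is integrable, and remains so after multiplication by a value of $E$.
\end{proof}

\section{Definable distributions and their averages}\label{sec:dist}

\subsection{Definable distributions}
Let $P$ be a definable set. If $W$ is a definable set over $P$, we write $p$ for the image of $w\in W$. Given $g:W\to W'$, a function $\varphi\in S_W(W\times V)$ is \emph{convenient} for $g$ if it is $(g\times\Id_V)$-integrable and has a level which factors through $g$. Then $(g\times\Id_V)_!\varphi$ has the same level, by (I1) and (I3). Its integrability, which is part of the definition in \cite{Rai}, follows from Proposition \ref{integrable}.

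\begin{defn}[{\cite[Definition 5.7]{Rai}}]
A \emph{definable distribution} $u\in S'_P(V)$ consists of $\Ce{W}$-linear maps $\langle u,\cdot\rangle:S_W(W\times V)\to\Ce{W}$, one for each definable set $W$ over $P$. For every definable $g:W\to W'$ over $P$ they must satisfy two conditions.
\begin{enumerate}
\item \emph{Pull-back.} For $\varphi\in S_{W'}(W'\times V)$, one has $g^*\langle u,\varphi\rangle=\langle u,(g\times\Id_V)^*\varphi\rangle$.
\item \emph{Push-forward.} If $\varphi$ is convenient for $g$, then $\langle u,\varphi\rangle$ is $g$-integrable and $g_!\langle u,\varphi\rangle=\langle u,(g\times\Id_V)_!\varphi\rangle$.
\end{enumerate}
If $X\subset V$ is definable, open and closed, $S'_P(X)$ consists of the $u$ such that $\langle u,\varphi\rangle=\langle u,1_X\varphi\rangle$ for all $\varphi$. A function $u\in S_P(P\times V)$ is identified with $\varphi\mapsto\int u\varphi\,dx$.
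\end{defn}

\subsection{Averages over balls}
Let $u\in S'_P(V)$. We define two constructible exponential functions of $p\in P$ and of the variables $y,\xi\in V$ and $\rho,s\in\Z$:
\[
\hat u(y,\rho,\xi)=\langle u,1_{B(y,\rho)}E(\cdot\mid\xi)\rangle,\qquad
u_s(y)=\LL^{ms}\langle u,1_{B(y,s)}\rangle .
\]
By the pull-back condition, a substitution in the parameters which leaves a test function unchanged also leaves the value of $u$ unchanged. So $\hat u$ is $B_\rho$-invariant in $y$, and $u_s$ is $B_s$-invariant.

\begin{lem}\label{inversion}
For $s\geq\rho$ we have
\begin{equation}\label{eq:inv}
u_s(y)=\LL^{m}\int 1_{B_{1-s}}(\xi)\,\hat u(y,\rho,\xi)\,E(-y\mid\xi)\,d\xi .
\end{equation}
The integrand is $B_s$-invariant in $y$ and $B_{1-\rho}$-invariant in $\xi$.
\end{lem}

\begin{proof}
The integrand is the value of $u$ on
\[
y'\longmapsto 1_{B_{1-s}}(\xi)\,1_{B_\rho}(y'-y)\,E(y'-y\mid\xi),
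\]
which has the stated invariances. This test function has level $(\min(\ord y,\rho),s)$, independent of $\xi$, so it is convenient for the projection which forgets $\xi$. By (I5), its integral in $\xi$ is $\LL^{m(s-1)}1_{B(y,s)}$. The push-forward condition gives \eqref{eq:inv}.
\end{proof}

\section{Motivic wave front sets}\label{sec:wf}

\subsection{Microlocally smooth data}
Fix an integer $\n\geq1$. We consider the multiplicative group $\Ln=\bigcup_{j\in\n\Z}T_j$ and, in any dimension, the closed and bounded set $\Bn=\{\xi\mid0\leq\ord\xi<\n\}$. The sets $P$ and $\Z$ carry the discrete topology.

\begin{defn}[{\cite[Definitions 6.6, 6.9, 6.11]{Rai}}]\label{data}
A \emph{$\Ln$-microlocally smooth data} of $u\in S'_P(V)$ is a quadruple $(\mA,r,\check r,N)$ with the following properties.
\begin{enumerate}
\item The set $\mA\subset P\times V\times\Bn$ is definable. The maps $r,\check r:\mA\to\Z$ are definable and continuous, with $\check r\geq\n$. For every $(p,x_0,\xi_0)\in\mA$, the product $\{p\}\times B(x_0,r)\times B(\xi_0,\check r)$ lies in $\mA$.
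\item The map $N$ is a continuous definable $\Z$-valued function on the set of $(p,x_0,\xi_0,x',r')$ with $(p,x_0,\xi_0)\in\mA$ and $B(x',r')\subset B(x_0,r)$.
\item Over this set, $\hat u(x',r',\lambda\xi)$ vanishes on $\{\lambda\in\Ln,\ \ord\lambda<N,\ \xi\in B(\xi_0,\check r)\}$.
\end{enumerate}
A point $(x_0,\xi_0)$ of $V\times\Bn$ is \emph{microlocally smooth} if the vanishing in (3) holds with $(x_0,\xi_0)$ fixed, for some definable $r,\check r:P\to\Z_{\geq\n}$ and some continuous definable $N(p,x',r')$. The \emph{wave front set} $\WF_{\Ln}(u)$ is the set of $(x,\xi)$ with $\xi\neq0$ such that no $(x,\lambda\xi)$ with $\lambda\in\Ln$ is a microlocally smooth point.
\end{defn}

Thus, if $u$ has a data with $\mA=P\times A$, then every point of $A$ is microlocally smooth. Data will be used only through the following lemma.

\begin{lem}\label{uniform}
Let $(\mA,r,\check r,N)$ be a data of $u$ and let $W$ be a definable set over $P$. Let $Z\subset W\times V\times\Bn$ be definable, with each $Z_w$ closed, bounded and contained in $\mA_p$. Then there are definable $\rho,\nu:W\to\Z$ such that $\hat u(y,\rho,\xi)$ vanishes on
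\[
Y=\{(w,y,\xi)\mid \ord\xi<\nu,\ \ \{y\}\times(\Ln\xi\cap\Bn)\subset Z_w\}.
\]
\end{lem}

\begin{proof}
Proposition \ref{compact} gives first $\rho$ and then $\nu$ such that $r(p,y,\xi_0)\leq\rho$ and $N(p,y,\xi_0,y,\rho)\geq\nu$ for all $(y,\xi_0)\in Z_w$. On $Y$, let $j$ be the largest multiple of $\n$ with $j\leq\ord\xi$. For $\lambda\in T_j$ we have $(y,\xi/\lambda)\in Z_w$ and $\ord\lambda<\nu$. In Definition \ref{data}(3), substitute $y$ for $x_0$ and $x'$, substitute $\rho$ for $r'$, and substitute $\xi/\lambda$ for $\xi_0$ and $\xi$. This gives $\hat u(y,\rho,\xi)\,1_Y\,1_{T_j}(\lambda)=0$. Now integrate in $\lambda$; the volume of $T_j$ is invertible.
\end{proof}

\subsection{Projection}
The result of this subsection is not needed for the pull-back. A point $y_0$ lies outside the \emph{singular support} $\Sing(u)$ if, for some definable $\rho:P\to\Z$, the distribution $u$ agrees with an element of $S_P(P\times V)$ on all test functions carried by $B(y_0,\rho)$. We denote projections to $V$ by $\pi$.

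\begin{thm}[{\cite[Theorem 6.20]{Rai}}]\label{projection}
Let $(\mA,r,\check r,N)$ be a data of $u$, and let $\mA^c$ be the complement of $\mA$ in $P\times V\times\Bn$. Then $\pi(\WF_{\Ln}(u))\subset\Sing(u)\subset\pi(\mA^c)$.
\end{thm}

\begin{proof}
If $u$ agrees near $y_0$ with a $B_a$-invariant function, Proposition \ref{phase} shows that each $(y_0,\xi_0)$ is microlocally smooth, with $N=-\max(a,r')-\n$. This is the first inclusion.

If $y_0\notin\pi(\mA^c)$, apply Lemma \ref{uniform} to $Z=P\times\{y_0\}\times\Bn$. By \eqref{eq:inv} we get $u_s=u_\sigma$ on $B(y_0,\rho)$ for $s\geq\sigma=\max(\rho,1-\nu)$. Let $\varphi$ be a test function carried by this ball, of level $(b,s)$ with $s\geq\sigma$. Then $\varphi=\LL^{ms}\int\varphi(y)1_{B(y,s)}\,dy$, and the push-forward condition gives $\langle u,\varphi\rangle=\int\varphi u_s\,dy=\int\varphi u_\sigma\,dy$. So $u$ agrees with $1_{B(y_0,\rho)}u_\sigma$ near $y_0$.
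\end{proof}

\subsection{Pull-back}
Let $V_x=h[m_x,0,0]$ and $V_y=h[m_y,0,0]$.

\begin{thm}\label{main}
Let $f:V_x\to V_y$ be a definable $\mathcal C^1$ map and let $u\in S'_P(V_y)$. We make three assumptions.
\begin{enumerate}
\item[(a)] The distribution $u$ has a $\Ln$-microlocally smooth data $(P\times A,r,\check r,N)$, where $A\subset V_y\times\Bn$ and $\pi(A)\subset V_y$ are open and closed. We put $X=f^{-1}(\pi(A))$.
\item[(b)] There is an integer $N_\delta$ such that $\ord\tdf(x)\xi\leq N_\delta$ for all $(x,\xi)\in X\times\Bn$ with $(f(x),\xi)\notin A$.
\item[(c)] There are a definable matrix-valued map $R_f$ and an integer $N_R$ such that, for $x\in X$, $z\in V_x$ and $\xi\in\Bn$,
\[
(f(x+z)-f(x)-df(x)z\mid\xi)=(R_f(x,z,\xi)z\mid z)\quad\text{and}\quad\ord R_f(x,z,\xi)\geq N_R.
\]
\end{enumerate}
Consider the $\Ln$-conic sets
\begin{align*}
\Gamma&=\Ln A^c=\{(y,\lambda\xi)\mid\lambda\in\Ln,\ \xi\in\Bn,\ (y,\xi)\notin A\},\\
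f^*\Gamma&=\{(x,\tdf(x)\xi)\mid x\in X,\ (f(x),\xi)\in\Gamma\}.
\end{align*}
Then one can construct a definable distribution $f^*u\in S'_P(X)$ with the following properties.
\begin{enumerate}
\item We have $\WF_{\Ln}(f^*u)\subset f^*\Gamma$. More precisely, $f^*u$ has a $\Ln$-microlocally smooth data on $P\times A'$, where $A'=(V_x\times\Bn)\setminus f^*\Gamma$.
\item If a second data of $u$, on $P\times A_1$, satisfies the same assumptions, then the two pull-backs agree on the Schwartz-Bruhat functions carried by $f^{-1}(\pi(A)\cap\pi(A_1))$.
\item If $u\in S_P(P\times V_y)$, then $f^*u=\LL^{-m_x}\,u\circ(\Id_P\times f)$ on $X$.
\end{enumerate}
\end{thm}

\begin{rem}
This contains \cite[Theorem 6.21]{Rai}, where the bound in (1) is the larger set
\[
f^*\Gamma\cup\{(x,\eta)\mid x\in X,\ \eta\notin\operatorname{im}\tdf(x)\}.
\]
The unit $\LL^{-m_x}$ is a normalization, which we keep in order to match that statement.
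\end{rem}

\begin{proof}
\textbf{1. Uniform bounds.}
Assumption (b), extended by homogeneity, and assumption (c), applied to the basis vectors $\xi$, give
\begin{align}
\ord\tdf(x)\xi&\leq N_\delta+\ord\xi&&\text{for }x\in X,\ (f(x),\xi)\in\Gamma,\label{eq:ell}\\
\ord\bigl(f(x+z)-f(x)-df(x)z\bigr)&\geq N_R+2\ord z&&\text{for }x\in X,\ z\in V_x.\label{eq:taylor}
\end{align}
By Corollary \ref{image}, the sets $A\cap(f(B_b)\times\Bn)$, for $b\in\Z$, are closed and bounded. Lemma \ref{uniform}, with $W=P\times\Z$, gives definable functions $\rho(p,b)$ and $\nu(p,b)$ such that
\begin{equation}\label{eq:van}
\hat u(f(x),\rho,\xi)\ \text{ vanishes on }\ \{x\in B_b,\ \ord\xi<\nu,\ (f(x),\xi)\notin\Gamma\}.
\end{equation}

The set $X$ is open and closed. For $s\in\Z$ and $x\in B_b$, let $c(x)$ be the least $c\geq b$ such that $1_X$ is constant on $B(x,c)$ and $f(B(x,c))\subset B(f(x),s)$. This function is at most $c(x)$ on $B(x,c(x))$. By Proposition \ref{compact} it is bounded above by a definable function $\gamma(b,s)$. Hence
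\begin{equation}\label{eq:mod}
1_{X\cap B_b}\cdot(\chi\circ f)\ \text{ has level }(b,\gamma(b,s))\ \text{ whenever $\chi$ is $B_s$-invariant.}
\end{equation}
Let $W$ be a definable set over $P$. By \eqref{eq:mod} and Proposition \ref{integrable}, for $\varphi\in S_W(W\times V_x)$ and definable $s:W\to\Z$ we may set
\[
J_s(\varphi)=\int_X\varphi(x)\,u_s(f(x))\,dx\ \in\ \Ce{W}.
\]

\textbf{2. Stationarity.}
\emph{Let $\varphi\in S_W(W\times V_x)$ have level $(b,a)$ and be carried by a definable set $D$. Let $\eta:W\to V_x$ and $e:W\to\Z$ be definable maps such that}
\begin{equation}\label{eq:hyp}
\ord\bigl(\eta-\tdf(x)\xi\bigr)\leq e+\ord\xi\qquad\text{for }x\in D\cap X,\ (f(x),\xi)\in\Gamma.
\end{equation}
\emph{Then $J_s(\varphi E(\cdot\mid\eta))$ has the same value for all definable $s\geq\sigma$, where}
\[
\sigma=\sigma(p,b,a,e)=\max\bigl(\rho,\ 1-\nu,\ a+e,\ \gamma(b,\rho)+e,\ 2e+1-N_R\bigr).
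\]
Note that $\eta$ does not appear in $\sigma$.

To prove this, put $\psi=1_X(x)\,\varphi(x)\,\hat u(f(x),\rho,\xi)$ and $\omega=(x\mid\eta)-(f(x)\mid\xi)$. Formula \eqref{eq:inv} gives
\begin{equation}\label{eq:double}
J_s(\varphi E(\cdot\mid\eta))=\LL^{m_y}\int_{B_{1-s}}\Bigl(\int\psi\,E(\omega)\,dx\Bigr)d\xi .
\end{equation}
Here Fubini applies because $1_{B_{1-s}}(\xi)\psi E(\omega)$ has a level in $(x,\xi)$, by Lemma \ref{inversion} and \eqref{eq:mod}. It remains to show that the inner integral vanishes on $\{\ord\xi\leq-\sigma\}$.

On this set put $c=-e-\ord\xi$, so that $c\geq\sigma-e$. Since $c\geq\max(a,\gamma(b,\rho))$, the function $\psi$ is $B_c$-invariant in $x$, by \eqref{eq:mod}. Put $G(x)=\eta-\tdf(x)\xi$. For $x\in X$ and $z\in B_c$, inequality \eqref{eq:taylor} gives
\[
\ord\bigl(\omega(x+z)-\omega(x)-(z\mid G(x))\bigr)\geq N_R+2c+\ord\xi=N_R+c-e\geq1.
\]
By Proposition \ref{phase}, we may restrict the inner integral to the set of $x\in D\cap X\cap B_b$ with $\ord G(x)>e+\ord\xi$. On that set $(f(x),\xi)\notin\Gamma$ by \eqref{eq:hyp}, and $\ord\xi\leq-\sigma<\nu$. So $\psi$ vanishes there, by \eqref{eq:van}.

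\medskip
\textbf{3. Definition of $f^*u$.}
By \eqref{eq:ell}, condition \eqref{eq:hyp} always holds with $\eta=0$ and $e=N_\delta$. For $\varphi$ of level $(b,a)$ we define
\[
\langle f^*u,\varphi\rangle=\LL^{-m_x}J_s(\varphi)\qquad\text{for any definable }s\geq\sigma(p,b,a,N_\delta).
\]
A single $s$ serves for finitely many test functions and levels. So this value is independent of the level and is $\Ce{W}$-linear in $\varphi$. It depends only on $1_X\varphi$, and it satisfies the pull-back condition by (I3).

Let $\varphi$ be convenient for $g:W\to W'$. Choose its level and $s$ to be functions on $W'$. The same $s$ then serves for $(g\times\Id)_!\varphi$, and $F=1_X\cdot(u_s\circ f)$ is a function on $W'\times V_x$. The product $\varphi F$ is $(g\times\Id)$-integrable by (I1), and it has a level defined on $W'$ by \eqref{eq:mod}. It is therefore integrable over $W'$, by Proposition \ref{integrable}. By Fubini, $J_s(\varphi)$ is $g$-integrable and
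\[
g_!J_s(\varphi)=\int F\cdot(g\times\Id)_!\varphi\;dx=J_s\bigl((g\times\Id)_!\varphi\bigr).
\]
This is the push-forward condition. Hence $f^*u\in S'_P(X)$.

\medskip
\textbf{4. Change of data, and the case of a function.}
The integral $J_s$ depends on the data only through $X$, so (2) follows by taking $s$ large enough for both data. If $u$ is a $B_a$-invariant Schwartz-Bruhat function, then $u_s=u$ for $s\geq a$. This proves (3).

\medskip
\textbf{5. The wave front set.}
We first check that $A'$ is open. For $b\in\Z$, consider the set
\[
\{(x,\lambda,\xi)\in(X\cap B_b)\times\Ln\times\Bn\mid(f(x),\xi)\notin A,\ \ \lambda\,\tdf(x)\xi\in\Bn\}.
\]
On it, $\ord\lambda$ is bounded below by (b), and bounded above because $df$ is bounded on $B_b$ (Corollary \ref{image}). So this set is closed and bounded. Its image under $(x,\lambda,\xi)\mapsto(x,\lambda\,\tdf(x)\xi)$ is $f^*\Gamma\cap(B_b\times\Bn)$, which is thus closed by Corollary \ref{image}. Hence $A'$ is open.

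For $(x_0,\eta_0)\in A'$, let $\ell$ be the least integer $\ell\geq\n$ such that $B(x_0,\ell)\times B(\eta_0,\ell)\subset A'$, and let $b=\min(0,\ord x_0)$. Both are definable and locally constant functions on $A'$. We take as parameters the tuples $(p,x_0,\eta_0,x',r',\eta,\lambda)$ with
\[
(x_0,\eta_0)\in A',\qquad B(x',r')\subset B(x_0,\ell),\qquad\eta\in B(\eta_0,\ell),\qquad\lambda\in\Ln.
\]
The function $\varphi=1_{B(x',r')}$ has level $(b,r')$.

Let $x\in B(x',r')\cap X$ and $(f(x),\xi)\in\Gamma$, and put $\zeta=\tdf(x)\xi$. The point $(x,\zeta/\lambda)$ belongs to $f^*\Gamma$, so $\zeta/\lambda\notin B(\eta_0,\ell)=B(\eta,\ell)$. If $\ord\lambda\leq\ord\zeta$, this gives $\ord(\lambda\eta-\zeta)<\ell+\ord\zeta$. Otherwise $\ord\zeta<\ord\lambda\eta$, and $\ord(\lambda\eta-\zeta)=\ord\zeta$. In both cases \eqref{eq:ell} yields
\[
\ord(\lambda\eta-\zeta)\leq\ell+N_\delta+\ord\xi .
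\]
So step 2 applies to the frequency $\lambda\eta$, with $e=\ell+N_\delta$. Putting $\sigma=\sigma(p,b,r',\ell+N_\delta)$, which does not depend on $\lambda$ or $\eta$, we obtain
\[
\langle f^*u,1_{B(x',r')}E(\cdot\mid\lambda\eta)\rangle=\LL^{-m_x}\int 1_{B(x',r')\cap X}(x)\,u_\sigma(f(x))\,E(x\mid\lambda\eta)\,dx.
\]
By \eqref{eq:mod}, the factor in front of $E$ is $B_c$-invariant for $c=\max(r',\gamma(b,\sigma))$. Since $\ord\eta<\n$, Proposition \ref{phase} shows that the integral vanishes on $\{\ord\lambda<N'\}$, where $N'=-c-\n$. The function $N'$ is a definable function of $(p,b,\ell,r')$, so it is continuous. Thus $(P\times A',\ell,\ell,N')$ is a $\Ln$-microlocally smooth data of $f^*u$. As $f^*\Gamma$ is $\Ln$-conic, (1) follows.
\end{proof}

\begin{rem}
If $\varphi$ is carried by a ball $B(x_0,\gamma(b,\rho))\subset X\cap B_b$, then $\hat u(f(x_0),\rho,\xi)$ factors out of the inner integral in \eqref{eq:double}. With $\eta=0$ one recovers, up to a power of $\LL$, the formula of Heifetz from which the construction in \cite{Rai} starts.
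\end{rem}

\end{document}
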